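\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ii{\mathrm{i}}
\newcommand\dd{\mathrm{d}}
\newcommand\cM{\mathcal{M}}
\newcommand\cB{\mathcal{B}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\sG{\mathsf{G}}

\title{Killing tensors of all ranks on rotating black holes\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the Killing tensors and the conformal Killing tensors of every
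rank on the Myers--Perry and Kerr--(anti-)de Sitter spacetimes of nonzero
mass, in every dimension $D\ge4$ and for arbitrary rotation parameters.
They are generated by the metric, the Killing vectors and the known Carter
tensors of rank two. The proof expresses the integrability conditions of the
Killing equations through periods of hyperelliptic integrals. As an
application, we find all symmetry operators of the wave and Klein--Gordon
equations on these spacetimes.
\end{abstract}

\begin{quote}
\small
\textit{Keywords:}
Killing tensors, conformal Killing tensors, hidden symmetries, Myers--Perry
metric, Kerr--de Sitter metric, hyperelliptic periods

\textit{MSC2020 classification:}
35N10, 37J35, 53B30, 58J70, 83C57
\end{quote}

\section{Introduction}

A Killing tensor is a first integral of the geodesic flow which is polynomial
in the momenta, and a conformal Killing tensor is the analogous object for
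null geodesics. In each rank they are the solutions of an overdetermined
linear system of finite type. The subject of this article is the family of
\emph{Kerr--de Sitter metrics} of Gibbons, L\"u, Page and Pope \cite{glpp}.
It describes rotating black holes with any cosmological constant in any
dimension $D\ge4$, and it contains the Schwarzschild, Kerr and Myers--Perry
\cite{mp} metrics. We solve both Killing equations on this family in all
ranks.

Carter's constant for the Kerr metric \cite{car68} comes from a Killing tensor
of rank two, see \cite{wp}. Kubiz\v n\'ak and Frolov \cite{kf} exhibited such a
tensor on the higher-dimensional black holes and asked whether there are
others. A whole tower of rank two tensors, which we call the \emph{Carter
tensors}, was then constructed in \cite{pkvk}, \cite{kkpf}. It makes the
geodesic flow completely integrable. When rotation parameters coincide, the
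isometry group grows and members of the tower become reducible, cf.\
\cite{vsp}. We refer to \cite{fkk} for a survey.

These constructions leave open whether the list of hidden symmetries is
complete. Integrability does not decide this, since an integrable flow may
have additional integrals of high degree, possibly only for special values of
the parameters. Moreover, towers of Killing tensors of growing rank do occur on
the closely related Lense--Thirring spacetimes, see \cite{gk}, \cite{gokk}.

For a fixed rank and a fixed dimension the question can be approached by
prolongation. The integrability conditions were written out up to rank three
by Houri, Tomoda and Yasui \cite{hty}, and computer calculations of this kind
have excluded new Killing tensors of low rank on various spacetimes, cf.\
\cite{km}, \cite{vol}, \cite{ks}. To our knowledge, no classification in all
ranks has been published for the metrics considered here.

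Our main result is Proposition \ref{main}. \emph{If the mass is nonzero, then
every Killing tensor on a connected open subset of a Kerr--de Sitter spacetime
is a polynomial in the metric, the Killing vectors and the Carter tensors, and
every conformal Killing tensor is such a polynomial up to a multiple of the
metric.} No genericity is assumed. Rotation parameters may coincide or vanish,
and extremal black holes and naked singularities are included. The tensors
are not assumed to be stationary or axisymmetric.

The article is organized as follows. Section \ref{sec:kt} recalls the
consequences of prolongation that we need. In Section \ref{sec:kds} we put the
known separation of variables into a form valid for all rotation parameters.
It attaches to a null geodesic a radial and an angular hyperelliptic curve.

Section \ref{sec:int} contains the main argument. An additional integral would
force all periods of certain differentials on these curves to lie in
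$\pi\ii\Z$, and we rule this out by letting the curves acquire nodes. The
principle that additional integrals cause resonances goes back to Poincar\'e,
and its use with complex monodromy to Ziglin \cite{zig}. The conditions we
obtain do not involve the rank.

In Section \ref{sec:class} we deduce the classification and apply it to
symmetry operators.

\section{Killing tensors and their prolongation}
\label{sec:kt}

Let $(\cM,g)$ be a connected pseudo-Riemannian manifold of dimension at least
three. We identify symmetric contravariant tensors of rank $k$ with functions
on $T^*\cM$ which are homogeneous polynomials of degree $k$ in the momenta.
Complex coefficients are allowed. We write $H=g^{ab}p_ap_b$.

\begin{dfn}
A symmetric tensor $I$ is a \emph{Killing tensor} if $\{H,I\}=0$, and a
\emph{conformal Killing tensor} if $\{H,I\}$ is divisible by $H$.
\end{dfn}

Conformal Killing tensors are considered modulo multiples of $H$. A class has
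a unique trace-free representative, and it is determined by its restriction to
the complex null cone $H=0$.

The Killing tensors of a given rank correspond to the parallel sections of a
connection on a vector bundle of finite rank, and so do the trace-free
conformal Killing tensors, see \cite{bceg}. The connection is constructed
naturally from the metric, by formulas which apply in any signature and also
to holomorphic metrics. A local parallel section of an analytic connection
continues along every path, cf.\ \cite{nom}. Hence we have the following
standard facts.

\begin{prop}\label{prol}
In each rank, the Killing tensors and the trace-free conformal Killing tensors
form finite-dimensional spaces. If the metric is real analytic or holomorphic,
then so are these tensors, and their germs continue along every path. In
particular, on a simply connected analytic manifold every solution on a
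connected open subset extends to a global one.
\end{prop}

\section{Kerr--de Sitter metrics}
\label{sec:kds}

Fix $D\ge4$ and real numbers $M\ne0$ and $\lambda$. We group the rotation
planes by the absolute value of their rotation parameter. Thus we fix distinct
numbers $a_1,\dots,a_n\ge0$ and an orthogonal decomposition
\[
  \R^{D-1}=V_1\oplus\dots\oplus V_n,\qquad d_j=\dim V_j\ge1,
\]
in which $V_j$ is a Hermitian space whenever $a_j\neq0$. For even $D$ the
unpaired direction belongs to the summand with $a_j=0$. Put
\begin{gather*}
  \alpha_j=a_j^2,\qquad \Xi_j=1+\lambda\alpha_j,\qquad \Xi=\prod_j\Xi_j,\\
  A(z)=\prod_j(z+\alpha_j),\qquad B(z)=1-\lambda z,\qquad T=AB.
\end{gather*}
As usual we assume $\Xi_j>0$. When $A$, $B$, $T$ occur in a function of $r$,
their argument is $r^2$.

The spacetime $\cM$ consists of the points $(t,X)\in\R\times\R^{D-1}$ with
\[
  X_j=\Big(\frac{r^2+\alpha_j}{\Xi_j}\Big)^{1/2}\vartheta_j,\qquad
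  \vartheta=(\vartheta_1,\dots,\vartheta_n)\in S^{D-2},\quad
  r>0,\quad \lambda r^2<1.
\]
It is simply connected. Let $E$ be the momentum conjugate to $t$. For
$a_j\ne0$ let $L_j$ be the momentum of the rotations
$X_j\mapsto e^{\ii\phi}X_j$, and let $p_r$ be the momentum of $\partial_r$ at
fixed $t,\vartheta$. The inverse of the Kerr--Schild form of the metric,
\cite[Section 2]{glpp}, is
\begin{align}\label{eq:metric}
  H=\bar H-\frac{2M\,(p_r-W)^2}{S\sum_j|\vartheta_j|^2/(r^2+\alpha_j)},
\end{align}
where
\begin{gather*}
  \bar H=-\frac{E^2}{1-\lambda|X|^2}+|p_X|^2-\lambda\,(X\cdot p_X)^2,\\
  W=\frac{E}{B}+\sum_{a_j\ne0}\frac{a_jL_j}{r^2+\alpha_j},\qquad
  S=\prod_j(r^2+\alpha_j)^{d_j/2}.
\end{gather*}
Note that $S$ is a polynomial in $r$. The metric is analytic on $\cM$ and
invariant under $\sG=\R\times\sG_0$. Here $\R$ translates $t$, and $\sG_0$ is
the product of the groups $\mathrm U(V_j)$ for $a_j\neq0$ and
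$\mathrm{SO}(V_j)$ for $a_j=0$.

\subsection{Separation of variables}

Separability in ellipsoidal coordinates is well known, cf.\ \cite{fkk},
\cite{cl}. We include the computation because we need it for arbitrary $d_j$.
On a component of the set where all $X_j\ne0$, define
$z_1=r^2,z_2,\dots,z_n$ by
\begin{align}\label{eq:ell}
  1-\sum_j\frac{\Xi_j|X_j|^2}{z+\alpha_j}=\frac{\prod_\mu(z-z_\mu)}{A(z)}.
\end{align}
Throughout, $\mu$ runs over $1,\dots,n$ and $\nu$ over $2,\dots,n$. The
component is the product of a domain with coordinates $x_1=r$, $x_\nu=z_\nu$
and of the orbit
\[
  O=\R\times\prod_{d_j\ge2}S^{d_j-1}.
\]
Let $p_\mu$ be conjugate to $x_\mu$. Let $C_j$ be the inverse of the round
metric of $S^{d_j-1}$, with $C_j=0$ if $d_j=1$. The functions $E,L_j,C_j$ on
$T^*O$ Poisson commute. Finally, put
\begin{gather*}
  U_\mu=\prod_{\mu'\ne\mu}(z_\mu-z_{\mu'}),\qquad
  h(r)=\frac{2Mr^2}{BS},\qquad f=1-h,\\
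  V(z)=\sum_j\frac{\Xi_jA'(-\alpha_j)\,C_j}{z+\alpha_j}
       -\frac{\Xi E^2z^{n-1}}{B(z)}.
\end{gather*}

\begin{lem}\label{sep}
We have $H=\sum_\mu\Phi_\mu/U_\mu$, where
\begin{align}\label{eq:Phi}
  \Phi_1=\frac{T}{r^2}\big(p_1^2-h\,(p_1-W)^2\big)+V(r^2),\qquad
  \Phi_\nu=4T(z_\nu)\,p_\nu^2+V(z_\nu).
\end{align}
\end{lem}

\begin{proof}
Take the residue of \eqref{eq:ell} at $-\alpha_j$, its value at $1/\lambda$
and its derivative at $z_\mu$. After expansion in partial fractions we get
\begin{gather*}
  \frac1{|X_j|^2}=\sum_\mu\frac{\Xi_jA'(-\alpha_j)}{(z_\mu+\alpha_j)U_\mu},
  \qquad
  \frac1{1-\lambda|X|^2}=\sum_\mu\frac{\Xi z_\mu^{n-1}}{B(z_\mu)U_\mu},\\
  \sum_j\frac{\Xi_j|X_j|^2}{(z_\mu+\alpha_j)^2}=\frac{U_\mu}{A(z_\mu)}.
\end{gather*}
The second formula also holds for $\lambda=0$. The first two account for the
terms $V(z_\mu)$. By the third,
\[
  \dd z_\mu=\frac{2A(z_\mu)}{U_\mu}\,\theta_\mu,\qquad
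  \theta_\mu=\sum_j\frac{\Xi_j\,X_j\cdot\dd X_j}{z_\mu+\alpha_j}.
\]
Since $\Xi_j=B(z_\mu)+\lambda(z_\mu+\alpha_j)$, the scalar product of
$\theta_\mu$ and $\theta_{\mu'}$ with respect to $\bar H$ is
\[
  B(z_\mu)\sum_j\frac{\Xi_j|X_j|^2}{(z_\mu+\alpha_j)(z_{\mu'}+\alpha_j)}
  =\delta_{\mu\mu'}\frac{B(z_\mu)U_\mu}{A(z_\mu)}.
\]
This proves the claim for $\bar H$. The left side of \eqref{eq:ell} equals
$(z-r^2)\sum_j|\vartheta_j|^2/(z+\alpha_j)$. So the $z_\nu$ depend only on
$\vartheta$, whence $p_1=p_r$, and the denominator in \eqref{eq:metric} is
$SU_1/A$. This gives the term containing $h$.
\end{proof}

\begin{dfn}
The \emph{Carter tensors} $K_0,\dots,K_{n-2}$ are defined by
\[
  \Phi_\mu=Hz_\mu^{n-1}+\sum_{i=0}^{n-2}K_iz_\mu^i,\qquad\mu=1,\dots,n.
\]
\end{dfn}

A common level set of $H$ and the $K_i$ is given by equations
$\Phi_\mu-Q(z_\mu)=0$, where $Q$ is a polynomial with constant coefficients.
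Their left sides Poisson commute. On the level set the Hamiltonian vector field
of $H$ is
\begin{align}\label{eq:flow}
  \mathcal X_H=\sum_\mu U_\mu^{-1}\,\mathcal X_{\Phi_\mu-Q(z_\mu)},
\end{align}
so it is tangent to this set. Hence the $K_i$ are Killing tensors, and they
extend to $\cM$ by Proposition \ref{prol}.

\subsection{Radial and angular curves}

From now on we restrict to $H=0$ and let all variables be complex. Write
$C_j=\ell_j^2$. If $d_j=1$, then $\ell_j=0$. If $d_j=2$, we take for $\ell_j$
the momentum on the circle, so that $L_j=\ell_j$ when $a_j\ne0$. The
independent momenta are thus
\[
  J=\big(E;\ \ell_j\text{ for }d_j\ge2;\
         L_j\text{ for }a_j\ne0,\ d_j\ge4\big).
\]
Let $\cP$ be the vector space of pairs $\varpi=(J,Q)$, where $Q$ is a
polynomial of degree at most $n-2$ (so $Q=0$ for $n=1$). The equations
$\Phi_\mu=Q(z_\mu)$ become
\begin{align}
  w_\nu^2&=P(z_\nu), & w_\nu&=2T(z_\nu)p_\nu, & P&=T\,(Q-V),\label{eq:ang}\\
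  y^2&=R(r), & y&=fp_1+hW, & R&=hW^2+\frac{fr^2P(r^2)}{T^2}.\label{eq:rad}
\end{align}
We call $w^2=P(z)$ the \emph{angular curve} and $y^2=R(r)$ the \emph{radial
curve}.

For a polynomial $N$ regarded as having degree at most $k$, let
$N^*=\lambda^kN(1/\lambda)$. If $\lambda=0$, this means the coefficient of
$z^k$. The function $P$ is a polynomial of degree at most $2n-1$, and
\begin{align}\label{eq:values}
  P(-\alpha_j)=-\big(\Xi_jA'(-\alpha_j)\,\ell_j\big)^2,\qquad P^*=\Xi^2E^2.
\end{align}
Conversely, every polynomial of degree at most $2n-1$ with these $n+1$ values
is obtained for a unique $Q$.

Let $\Sigma\subset\C$ be the finite set consisting of $0$, the zeros of
$T(r^2)$ and the zeros of $f$. The rational function $f$ is nonconstant and
$f(\infty)=1$, so it has a finite zero. Now $h$ has a pole at every nonzero root
of $T(r^2)$. Therefore a zero of $f$ is of one of two kinds:
\begin{enumerate}
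\item[(i)] a point with $rT\ne0$, where $R=W^2$;
\item[(ii)] the point $r=0$. This requires a summand with $a_j=0$ and $d_j=2$.
Then $n\ge2$, the function $f$ is even, $R(0)$ is finite, and $R(0)=W(0)^2$ if
this summand has $\ell_j=0$.
\end{enumerate}

\begin{lem}\label{generic}
There is a nonempty Zariski open set $\cP^\circ\subset\cP$ on which the
following holds.
\begin{enumerate}
\item[a)] The function $R$ has zeros outside $\Sigma$, and they are simple. If
$n\ge2$, the same is true for the zeros of $P$ outside the zeros of $T$.
\item[b)] The compact Riemann surfaces $\Gamma_\varpi$ of the radial curves,
with the points over $\Sigma\cup\{\infty\}$ marked, form a topologically
locally trivial family.
\item[c)] Let $G$ be a polynomial of degree at most $n-2$ if $n\ge2$, and
$G(z)=1/(z+\alpha_1)$ if $n=1$. Then
\[
  \omega_G=\frac{r^2G(r^2)\,\dd r}{Ty}
\]
is holomorphic on $\Gamma_\varpi$.
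\end{enumerate}
\end{lem}

\begin{proof}
By changing $Q$, or $\ell_1^2$ if $n=1$, we can add to $R$ any multiple of
$R_G=fr^2G(r^2)/T$. Hence for generic $\varpi$ the order of $R$ at each point
of $\Sigma\cup\{\infty\}$ is constant and at most that of $R_G$. By (i) and
(ii), a generic $R$ is finite and nonzero at the zeros of $f$, while $R_G$
vanishes there. So $R/R_G$ is nonconstant. Taking $G=1$ when $n\ge2$, we see
that $R+cR_G$ satisfies a) for all but finitely many $c$. The same argument
applies to $P+cT$. This proves a) and b).

The form $\omega_G$ is holomorphic over $\C\setminus\Sigma$ and over the zeros
of $f$. Near the remaining points we have
\[
  \Big|\frac{\omega_G}{\dd r}\Big|^2=\Big|\frac{R_G^2}{f^2R}\Big|
  \le\mathrm{const}\,\Big|\frac{r^2G}{Tf}\Big|,
\]
and it suffices to check that $\omega_G$ is locally square integrable. At the
finite points in question $r^2G/(Tf)$ has at most a simple pole. This is clear
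for $n\ge2$. For $n=1$ a double pole of $r^2G/T$ can only occur at
$r^2=-\alpha_1$, where $f$ has a pole because $d_1\ge3$. At infinity
$r^2G/(Tf)=O(r^{-4})$ if $\lambda\ne0$. If $\lambda=0$, then
$R(\infty)=E^2\neq0$ generically, and $r^2G/T=O(r^{-2})$.
\end{proof}

Let $\cB$ be the set of $(r,z_2,\dots,z_n)\in\C^n$ such that $r\notin\Sigma$,
$T(z_\nu)\ne0$ and the $z_\mu$ are distinct. By Lemma \ref{sep} the metric is
holomorphic on the product of $\cB$ with the complexification of $O$. It is
nondegenerate there, since a Kerr--Schild metric has the same determinant as
its background. Conformal Killing tensors therefore continue over the universal
cover $\widetilde\cB$.

For $\varpi\in\cP^\circ$ let $\Lambda_\varpi$ be the $2^n$-sheeted branched
cover of $\widetilde\cB$ given by \eqref{eq:ang} and \eqref{eq:rad}. By
Lemma \ref{generic}~a), it is smooth and connected.

\section{Integrability conditions}
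\label{sec:int}

Put $v_\mu=\partial\Phi_\mu/\partial p_\mu$, that is, $v_1=2Ty/r^2$ and
$v_\nu=4w_\nu$. For a constant vector $\kappa$ in the space of the momenta $J$,
let $\partial_\kappa$ denote the derivative with respect to $J$ in the
direction $\kappa$.

\begin{dfn}
An \emph{integral of weight $\kappa$} on $\Lambda_\varpi$ is a holomorphic
function $F$ on $\Lambda_\varpi$ such that
\begin{align}\label{eq:weight}
  \sum_\mu\frac1{U_\mu}\Big(v_\mu\frac{\partial F}{\partial x_\mu}
     +(\partial_\kappa\Phi_\mu)\,F\Big)=0.
\end{align}
The weight $\kappa$ is \emph{admissible} if a nonzero such $F$ exists for all
$\varpi$ in a nonempty Zariski open subset of $\cP^\circ$.
\end{dfn}

By \eqref{eq:flow}, this is the equation for a first integral whose derivatives
along the Hamiltonian flows of the momenta $J$ are the multiples of itself
prescribed by $\kappa$. We are going to prove that only $\kappa=0$ is
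admissible.

A tangent vector $\delta=(\kappa,\delta Q)$ to $\cP$ defines variations
$\delta p_\mu$ at fixed $x_\mu$. The differentials
$\eta_\mu=\delta p_\mu\,\dd x_\mu$ are
\begin{align}\label{eq:eta}
  \eta_1=\frac{\delta R\,\dd r}{2fy}-\frac{h\,\delta W}{f}\,\dd r,\qquad
  \eta_\nu=\frac{\delta P(z_\nu)\,\dd z_\nu}{4T(z_\nu)\,w_\nu}.
\end{align}
All $\eta_\nu$ are copies of one differential $\eta$ on the angular curve. We
have $v_\mu\,\delta p_\mu+\partial_\kappa\Phi_\mu=\delta Q(z_\mu)$ and
$\sum_\mu\delta Q(z_\mu)/U_\mu=0$. So for \emph{every} choice of $\delta Q$
the left side of \eqref{eq:weight} equals
\begin{align}\label{eq:weight2}
  \sum_\mu\frac{v_\mu}{U_\mu}
  \Big(\frac{\partial F}{\partial x_\mu}-\delta p_\mu\,F\Big).
\end{align}

\subsection{Turning points}

All our integrability conditions come from the following observation.

\begin{lem}\label{turn}
Let $\Gamma\to\Omega$ be a smooth branched double cover of a plane domain with
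involution $\sigma$, and let $\theta$ be a holomorphic differential on
$\Gamma$. Suppose that $\dd F=\theta F$ has a nonzero solution on the pull-back
of\/ $\Gamma$ to the universal cover of\/ $\Omega$. Then the integral of the odd
part $\frac12(\theta-\sigma^*\theta)$ along any path joining two ramification
points lies in $\pi\ii\Z$. If there is a ramification point, the same holds for
all closed cycles.
\end{lem}

\begin{proof}
We may assume that there is a ramification point, so the pull-back is
connected and $F$ has no zeros. The function $F/\sigma^*F$ has logarithmic
differential $\theta-\sigma^*\theta$ and equals $1$ at all ramification points
of the pull-back. Lifting the path gives the first claim. Every closed cycle is
homologous to a loop based at a ramification point.
\end{proof}

For $n=1$ the lemma applies directly, since \eqref{eq:weight} reads
$\dd F=\eta_1F$. For $n\ge2$ we first have to separate $F$. We do so near a
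parameter at which the angular curve has $n-1$ nodes.

Let $\zeta=0$ if some $d_j=1$, and otherwise fix any $\zeta$ with
$T(\zeta)\ne0$. For $c=(c_2,\dots,c_n)\in\C^{n-1}$ we define
$\varpi(c)\in\cP$ by
\begin{gather}
  P=(z-\zeta)\prod_\nu(z-c_\nu)^2,\notag\\
  \ell_j=\frac{\sqrt{\zeta+\alpha_j}}{\Xi_jA'(-\alpha_j)}
         \prod_\nu(c_\nu+\alpha_j),\qquad
  E=\pm\frac{\sqrt{B(\zeta)}}{\Xi}\prod_\nu B(c_\nu),\label{eq:nodal}
\end{gather}
with $L_j=0$ for $d_j\ge4$. This is consistent with \eqref{eq:values}. Since
$E\not\equiv0$, we can choose its sign so that the value of $W$ at $r^2=c_2$
does not vanish identically in $c$. By symmetry the same then holds for each
$c_\nu$. Hence we can fix $c$ such that the $c_\nu$ are distinct and different
from $\zeta$, their square roots lie outside $\Sigma$, and
\begin{align}\label{eq:mass}
  R=hW^2\ne0\qquad\text{at }r^2=c_\nu.
\end{align}
This is where the assumption $M\neq0$ is essential: the nodes of the angular
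curve are not turning points of the radial one.

Choose small disjoint closed discs $D_\nu$ around the $c_\nu$ and a small ball
$\cU\subset\cP$ around $\varpi(c)$. For $\varpi\in\cU$ the polynomial $P$ has
two zeros close to the centre of each $D_\nu$ and one zero close to $\zeta$.
The sets $\{r^2\in D_\nu\}$ contain no zero of $R$ and no point of $\Sigma$.
Let $\gamma_\nu$ be a lift of $\partial D_\nu$ to the angular curve.

At $\varpi(c)$ the period of $q(z)\,\dd z/w$ over $\gamma_\nu$ is a nonzero
multiple of $q(c_\nu)$. So, for small $\cU$, there are unique polynomials
$q_\nu$ of degree at most $n-2$ with
\[
  \oint_{\gamma_{\nu'}}\frac{q_\nu\,\dd z}{4w}=2\pi\ii\,\delta_{\nu\nu'}.
\]
Consequently, for each $\kappa$ and each $m\in\Z^{n-1}$ there is a unique
$\delta^m=(\kappa,\delta Q)$ whose differential $\eta^m$ has the periods
$2\pi\ii\,m_\nu$ over the $\gamma_\nu$. It depends holomorphically on
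$\varpi\in\cU$, and $\delta^m-\delta^0=(0,\sum_\nu m_\nu q_\nu)$.

\begin{prop}\label{product}
Let $n\ge2$ and let $\cU$ be sufficiently small. If $F\ne0$ is an integral of
weight $\kappa$ on $\Lambda_\varpi$, where $\varpi\in\cU\cap\cP^\circ$, then
there is $m\in\Z^{n-1}$ such that
\begin{align}\label{eq:product}
  \dd F=\Big(\sum_\mu\eta^m_\mu\Big)F.
\end{align}
All periods of the odd part of $\eta_1^m$ on the radial curve over
$\C\setminus\Sigma$ lie in $\pi\ii\Z$. If $\kappa=0$, then $F$ is constant.
\end{prop}

\begin{proof}
On the product of the annuli in the $D_\nu$ which surround the zeros of $P$,
lifted as the $\gamma_\nu$, we have single-valued functions
\[
  \xi_\nu=\exp\sum_{\nu'}\int^{z_{\nu'}}\frac{q_\nu\,\dd z}{4w},
\]
where the integrals start at fixed boundary points. At $\varpi(c)$ the function
$\xi_\nu$ is $z_\nu-c_\nu$ times a holomorphic function without zeros. Thus
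$\xi=(\xi_2,\dots,\xi_n)$ is a coordinate system at $c$. Fix a small torus
$|\xi_2|=\dots=|\xi_n|=\epsilon$. For $\varpi$ close to $\varpi(c)$, the map
$\xi$ still identifies an open subset of the product of annuli with a
neighbourhood of this torus.

Let $\Omega$ be the complement in $\C\setminus\Sigma$ of the sets
$\{r^2\in D_\nu\}$, and $\widetilde\Omega$ its universal cover. The product
$\widetilde\Omega\times\prod_\nu D_\nu$ is simply connected, so its map to
$\cB$ lifts to $\widetilde\cB$. Laurent expansion in $\xi$ gives
\[
  F=\sum_mF_m\,e_m,\qquad
  e_m=\xi^m\exp\sum_\nu\int^{z_\nu}\eta^0=\exp\sum_\nu\int^{z_\nu}\eta^m,
\]
where the $F_m$ are holomorphic on the pull-back of the radial curve to
$\widetilde\Omega$. Not all of them vanish, because $\Lambda_\varpi$ is
connected. We apply the operator \eqref{eq:weight} to the $m$-th term in its
form \eqref{eq:weight2} for $\delta^m$. The angular summands vanish, and
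uniqueness of Laurent coefficients yields $\dd F_m=\eta_1^mF_m$.

If $F_m\ne0$, Lemma \ref{turn} shows that the periods of the odd part of
$\eta_1^m$ lie in $\pi\ii\Z$. This holds for all cycles over
$\C\setminus\Sigma$, since the discs removed from $\Omega$ contain no branch
points. If also $F_{m'}\ne0$, then
\[
  \eta_1^m-\eta_1^{m'}=\tfrac12\,\omega_G,\qquad
  G=\sum_\nu(m_\nu-m'_\nu)\,q_\nu,
\]
is a holomorphic differential on the compact surface $\Gamma_\varpi$ with purely
imaginary periods. It vanishes, so $m=m'$. Hence $F$ has a single Laurent term,
and \eqref{eq:product} follows by analytic continuation.

If $\kappa=0$, then $\delta^0=0$, so $\eta_1^m$ is itself holomorphic with
imaginary periods. Therefore $m=0$ and $\dd F=0$.
\end{proof}

\subsection{Angular periods}

We denote the components of $\kappa$ by $\delta E$, $\delta\ell_j$ and
$\delta L_j$.

\begin{prop}\label{angular}
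Let $n\ge2$ and let $\kappa$ be admissible. Then $\delta E=0$ and all
$\delta\ell_j=0$. Moreover, for $\delta=(\kappa,0)$ and for $\varpi$ in a set of
positive measure, all periods of $\delta R\,\dd r/(2fy)$ lie in $\pi\ii\Z$.
\end{prop}

\begin{proof}
There is one $m$ for which Proposition \ref{product} holds on a set
$\mathcal S\subset\cU\cap\cP^\circ$ of positive measure. For
$\varpi\in\mathcal S$ we fix all variables in \eqref{eq:product} except one
angular variable and apply Lemma \ref{turn}. The differential $\eta=\eta^m$ is
odd. So its integral along any path which joins two zeros of $P$ and avoids the
zeros of $T$ lies in $\pi\ii\Z$.

Let $e$ be the zero of $P$ near $\zeta$, and let $e',e''$ be the zeros in
$D_\nu$. The form $\eta$ is holomorphic over $e$. If some $d_j=1$, this is
because $e=0$ and $\delta P(0)=0$. A path which leaves $e'$, encircles $e$ and
returns the same way shows that
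\[
  b=\int_e^{e'}\eta\ \in\ \tfrac12\pi\ii\Z,\qquad\varpi\in\mathcal S.
\]
Now $b$ is a multivalued holomorphic function on the connected manifold
$\cU\cap\cP^\circ$, so it is constant. The values $P(c_\nu)$ can be varied
independently by varying $Q$. Hence there is a loop in $\cU\cap\cP^\circ$ which
exchanges $e'$ and $e''$. Along it $b$ changes by an odd multiple of
$\frac12\oint_{\gamma_\nu}\eta=\pi\ii\,m_\nu$. We conclude that $m=0$.

Next take $\nu=2$ and let $\varpi$ tend to $\varpi(c')$, where $c'$ is close to
$c$. In a suitable local coordinate $s$ near $c_2$ we have
\[
  P=s^2-\varepsilon,\qquad\eta=\frac{g(s)\,\dd s}{\sqrt{s^2-\varepsilon}},
\]
with $g$ holomorphic in $s$ and $\varpi$. The vanishing of the period over
$\gamma_2$ gives $g(0)=O(\varepsilon)$. Therefore $b$ converges to the integral
of the limiting differential. In the limit $\delta P$ vanishes at every
$c'_\nu$, and so
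\begin{align}\label{eq:b}
  b=\int_\zeta^{c_2'}\frac{N(z)\,\dd z}{4T(z)\sqrt{z-\zeta}},\qquad
  N=\frac{\delta P}{\prod_\nu(z-c'_\nu)},
\end{align}
where $N$ is a polynomial of degree at most $n$. By \eqref{eq:values} and
\eqref{eq:nodal},
\[
  N(-\alpha_j)=\pm2\,\Xi_jA'(-\alpha_j)\sqrt{\zeta+\alpha_j}\;\delta\ell_j,
  \qquad N^*=\pm2\,\Xi\sqrt{B(\zeta)}\;\delta E.
\]
These $n+1$ values determine $N$, and they do not depend on $c'$.
Differentiating \eqref{eq:b} with respect to $c_2'$ gives $N=0$. Since
$B(\zeta)\ne0$, and $\zeta+\alpha_j\ne0$ for $d_j\ge2$, we obtain
$\delta E=\delta\ell_j=0$.

It follows that the vector $(\kappa,0)$ has $\delta P=0$, so it equals
$\delta^0$. The last claim is now contained in Proposition \ref{product}.
\end{proof}

\subsection{Radial periods}

Let $\partial$ be the derivative on $\cP$ with respect to the constant term of
$Q$ if $n\ge2$, and with respect to $\ell_1$ if $n=1$. Consider the area
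integral
\[
  \cA(\varpi)=\int_{\C}\frac{|\partial R/f|^2}{|R|}\;\dd^2r .
\]
By Fatou's lemma, $\cA$ is lower semicontinuous wherever $\partial R\not\equiv0$.
This condition always holds for $n\ge2$, and it means $\ell_1\ne0$ for $n=1$.

\begin{lem}\label{area}
Let $\kappa$ be admissible and $\delta=(\kappa,0)$.
\begin{enumerate}
\item[a)] On the intersection of $\cP^\circ$ with any complex line of direction
$\delta$, the function $\cA$ is finite and constant.
\item[b)] Suppose that at some $\varpi_1\in\cP$ we have $R\not\equiv0$ and
$\partial R\not\equiv0$, and that $R$ has a multiple zero $r_0\notin\Sigma$.
Then $\delta R(r_0)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The periods of $\delta(y\,\dd r/f)=\delta R\,\dd r/(2fy)$ lie in $\pi\ii\Z$ on
a set of positive measure. For $n\ge2$ this is Proposition \ref{angular}, and
for $n=1$ it is Lemma \ref{turn}. Being holomorphic, these periods are locally
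constant on all of $\cP^\circ$. The constant vector fields $\partial$ and
$\delta$ commute. Hence the periods of $\omega=\partial(y\,\dd r/f)$ are
annihilated by $\delta$. By Lemma \ref{generic}~c), $\omega$ is holomorphic on
$\Gamma_\varpi$, and $\cA$ is a fixed multiple of its squared $L^2$-norm.
Riemann's bilinear relations express this norm through the periods, which
proves a).

Suppose that $\delta R(r_0)\ne0$ in b). For $(r,\varpi)$ near
$(r_0,\varpi_1)$ we can solve $R(r;\varpi+s\delta)=0$ for $s=s(r;\varpi)$. The
function $s(\,\cdot\,;\varpi_1)$ is nonconstant and has a critical point at
$r_0$. So $s(\,\cdot\,;\varpi)$ has a critical point near $r_0$ for all nearby
$\varpi$, and we choose $\varpi\in\cP^\circ$. The line $\varpi+\C\delta$ then
contains a point close to $\varpi_1$ at which $R$ has a multiple zero close to
$r_0$. There $\cA=\infty$. All but finitely many points of the line lie in
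$\cP^\circ$, so this contradicts a) and lower semicontinuity.
\end{proof}

\begin{prop}\label{noweight}
No nonzero weight is admissible.
\end{prop}

\begin{proof}
Let $\kappa$ be admissible and $\delta=(\kappa,0)$. We distinguish three cases.

\smallskip\noindent
\emph{The case $n\ge2$.} By Proposition \ref{angular}, only components
$\delta L_j$ with $d_j\ge4$ can be nonzero, and $\delta R=2hW\delta W$. Suppose
that $\delta L_j\ne0$. Then $\delta W\not\equiv0$, and we pick $r_0\notin\Sigma$
with $\delta W(r_0)\ne0$. Let $L_j=1$, let all other momenta except $\ell_j$
vanish, and let $Q$ be constant. Then $W=a_j/(r^2+\alpha_j)$ and
\[
  R=hW^2+\frac{fr^2}{T}
     \Big(Q-\frac{\Xi_jA'(-\alpha_j)\,\ell_j^2}{r^2+\alpha_j}\Big).
\]
We can choose $Q$ and $\ell_j$ so that $R(r_0)=R'(r_0)=0$. By (i) and (ii) we
have $R=W^2\ne0$ at a zero of $f$, so $R\not\equiv0$. But $\delta R(r_0)\ne0$,
contrary to Lemma \ref{area}~b).

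\smallskip\noindent
\emph{The case $n=1$, $a_1=0$.} We drop the index. Here $\varpi=(E,\ell)$ and
\[
  \cA=4\int_\C\frac{|\ell|^2\,\dd^2r}{|r|^4\,|E^2-\ell^2\psi(r)|},\qquad
  \psi=\frac1{r^2}-\lambda-\frac{2M}{r^{D-1}}.
\]
This is homogeneous of degree zero. If $\delta\ne0$, Lemma \ref{area}~a) shows
that $\cA$ is a finite constant on a dense subset of $\C^2$. Thus it is finite
whenever $\ell\ne0$. However, $\psi$ has a critical point $r_0$, given by
$r_0^{D-3}=(D-1)M$, and $\cA=\infty$ for $\ell=1$, $E^2=\psi(r_0)$.

\smallskip\noindent
\emph{The case $n=1$, $a_1\ne0$.} Now $d=D-1\ge4$ is even and
$\varpi=(E,\ell,L)$. Put
\[
  \rho=\frac{r^2+\alpha}{B},\qquad Y=E\rho+aL,\qquad
  \frac1\varphi=\Xi\Big(\frac{(r^2+\alpha)^{d/2}}{2M}-\frac{r^2}{B}\Big).
\]
Then $\rho$ is a M\"obius function of $r^2$, and $1/\varphi$ is a rational
function of $\rho$ with a pole of order $d/2\ge2$ at the point $r^2=\infty$. From
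\eqref{eq:rad} we get
\[
  R=\frac{\Xi fr^2}{(r^2+\alpha)^2B}\,(\Psi-\ell^2),\qquad
  \Psi=\rho E^2+\varphi Y^2.
\]
For generic $\rho$, $\Psi$ is a nondegenerate quadratic form in $(E,L)$. Its
derivative is
\[
  \Psi_\rho=E^2+2\varphi EY+\varphi_\rho Y^2.
\]
The discriminant $\varphi^2-\varphi_\rho$ is not identically zero, since
otherwise $1/\varphi+\rho$ would be constant. So $\Psi_\rho$ has two distinct
null lines for generic $\rho$.

Generically, neither of them is null for $\Psi$. Indeed, suppose that
$u(\rho)\ne0$ is null for both forms on an open set. Differentiating
$\Psi(u)=0$ shows that $u'$ is $\Psi$-orthogonal to $u$, hence proportional to
$u$. Thus $\Psi$ vanishes identically in $\rho$ on some fixed $(E,L)\ne0$.
This forces $E\ne0$ and $1/\varphi=-(\rho+aL/E)^2/\rho$, which has only simple
poles, a contradiction.

Fix a generic $\rho$, take $(E,L)\ne0$ on either null line of $\Psi_\rho$, and
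put $\ell=\pm\sqrt\Psi\ne0$. Lemma \ref{area}~b) gives
$\delta\Psi=2\ell\,\delta\ell$ for both signs. Hence $\delta\ell=0$, and
$(\delta E,\delta L)$ is $\Psi$-orthogonal to two distinct lines. So $\kappa=0$.
\end{proof}

\section{Hidden symmetries}
\label{sec:class}

\subsection{Killing tensors and conformal Killing tensors}

We describe $T^*S^{d_j-1}$ by pairs $u_j,b_j\in V_j$ with $u_j\cdot u_j=1$ and
$u_j\cdot b_j=0$, so that $C_j=b_j\cdot b_j$. Let $\mathcal I$ be the algebra
generated by the Killing vectors of $\sG$.

\begin{lem}\label{orbit}
A polynomial in $E,u_j,b_j$ which Poisson commutes on $T^*O$ with all $C_j$ and
$L_j$ belongs to $\mathcal I$.
\end{lem}

\begin{proof}
The polynomial functions form a tensor product over the factors of $O$, and so
do the invariant ones. It therefore suffices to treat one sphere. Every Killing
tensor of a round sphere is a polynomial in the components of
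$\beta=u\wedge b$, see \cite{tak}, \cite{tho}. This settles the case $a_j=0$.
If $a_j\ne0$, we use unitary coordinates and average over the flow of $L_j$.
The remaining monomials contain equally many factors $\beta_{ik}$ and
$\beta_{\bar l\bar m}$. The Pl\"ucker relations
\[
  \beta_{ik}\beta_{\bar l\bar m}
  =\beta_{i\bar l}\beta_{k\bar m}-\beta_{i\bar m}\beta_{k\bar l}
\]
express them through the $\beta_{i\bar l}$, which are the momenta of
$\mathrm U(V_j)$.
\end{proof}

\begin{prop}\label{main}
Consider a Kerr--de Sitter metric \eqref{eq:metric} with $D\ge4$ and $M\ne0$.
On any connected open subset of $\cM$ the following holds.
\begin{enumerate}
\item[a)] Every conformal Killing tensor is congruent modulo $H$ to an element
of\/ $\mathcal I[K_0,\dots,K_{n-2}]$.
\item[b)] The algebra of Killing tensors is $\mathcal I[H,K_0,\dots,K_{n-2}]$,
and $H,K_0,\dots,K_{n-2}$ are algebraically independent over $\mathcal I$.
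\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prol} we may work on all of $\cM$. The group $\sG$ then acts
on the finite-dimensional space $\mathcal C$ of trace-free conformal Killing
tensors of a given rank.

Let $I\in\mathcal C$ be an eigenvector of $\partial_t$, with eigenvalue $\tau$.
The compact group $\sG_0$ is transitive on the product of the spheres. So the
tensors of a given rank and $\sG_0$-type on this product form a
finite-dimensional space, and they are polynomial in $u_j,b_j$. Hence $I$ is a
finite sum
\begin{align}\label{eq:expand}
  I=e^{\tau t}\sum_iI_i(x,p)\,\Theta_i(E,u,b)
\end{align}
with linearly independent polynomial functions $\Theta_i$. The $I_i$ are
polynomial in the $p_\mu$. They are linear combinations of the values of $I$ at
finitely many points of $T^*O$, so they continue holomorphically to
$x\in\widetilde\cB$.

Let $Z$ be the complex variety of all $(E,u_j,b_j)$, together with a nonzero
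square root $\ell_j$ of $C_j$ for each $d_j\ge3$. It is irreducible, since for
$d_j\ge3$ the pair $(u_j,b_j/\ell_j)$ runs through a complex Stiefel manifold.
The map $J$ from $Z$ to the space of momenta is dominant. The Hamiltonian flows
of the $\ell_j$ and $L_j$ are commuting rotations. They define an algebraic
action of a complex torus on $Z$ which commutes with the geodesic flow.

We decompose $I$ into its finitely many weight components $I^\chi$ under this
torus. Each of them is constant along null geodesics. Fix $t=0$, a point
$o\in Z$ and a polynomial $Q$ such that $\varpi=(J(o),Q)\in\cP^\circ$. By
\eqref{eq:flow}, the restriction of $I^\chi$ to $\Lambda_\varpi$ is an integral
of weight $\kappa=(\tau,\ii\chi)$. Using \eqref{eq:ang} and \eqref{eq:rad} we
can write it uniquely as
\begin{align}\label{eq:reduce}
  I^\chi=\sum_{k\in\{0,1\}^n}I^\chi_k(x;o,Q)\;y^{k_1}w_2^{k_2}\cdots w_n^{k_n},
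\end{align}
with coefficients that are regular in $o$ and polynomial in $Q$. If one of them
is nonzero, then $\kappa$ is admissible, because $J$ is dominant. Proposition
\ref{noweight} therefore shows that $\tau=0$ and that $I=I^0$ on the null cone.

The restriction of $I$ to $\Lambda_\varpi$ is now an integral of weight zero.
For $n=1$ it is constant by \eqref{eq:weight}. For $n\ge2$ it is constant when
$\varpi\in\cU\cap\cP^\circ$, by Proposition \ref{product}. So on an open set of
pairs $(o,Q)$, and hence for all of them, we have $I^0_k=0$ for $k\ne0$, and
$I^0_0$ does not depend on $x$. The reduction \eqref{eq:reduce} can be applied
directly to \eqref{eq:expand}, and this shows that $I^0_0$ is a polynomial in
$Q,E,u_j,b_j$. Its coefficients with respect to $Q$ are invariant under the
torus, so they lie in $\mathcal I$ by Lemma \ref{orbit}. On the null cone the
coefficients of $Q$ are the $K_i$. This proves a) for $I$.

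We have also shown that $\partial_t$ is nilpotent on $\mathcal C$, and it
remains to prove that it vanishes. Otherwise $\mathcal C$ contains an element
$tI'+I''$, where $I'$ and $I''$ do not depend on $t$ and
$0\ne I'\in\mathcal C$. By what we have proved, $I'$ restricts on the null cone
to a nonzero torus invariant function of $(o,Q)$. The tensor $I''$ has an
expansion \eqref{eq:expand} with $\tau=0$. Let $\bar I''$ be its torus invariant
component. Then $tI'+\bar I''$ is constant along null geodesics, and so is
$e^t\exp(\bar I''/I')$ where $I'\ne0$. For generic $(o,Q)$ the function
$\exp(\bar I''/I')$ is thus a nonzero integral on $\Lambda_\varpi$ whose weight
has $\delta E=1$ and no other component. This contradicts Proposition
\ref{noweight}, and a) follows.

If $I$ is a Killing tensor, a) gives $I=I_0+HI_1$ with a homogeneous
$I_0\in\mathcal I[K_0,\dots,K_{n-2}]$. Then $I_1$ is a Killing tensor of lower
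rank, and the first part of b) follows by induction. Finally, at a fixed point
of $\cB\times T^*O$ the values of the $\Phi_\mu$ can be prescribed arbitrarily
by the choice of the $p_\mu$. The same is then true for $H$ and the $K_i$, which
proves their algebraic independence.
\end{proof}

The group $\sG$ is abelian exactly when all $d_j\le2$. This is the case if the
rotation parameters of the $\lfloor(D-1)/2\rfloor$ planes are nonzero and have
distinct absolute values.

\begin{cor}
Suppose that all $d_j\le2$. Then the dimension of the space of Killing tensors
of rank $k$ is the coefficient of $s^k$ in
\[
  (1-s)^{-\lceil D/2\rceil}\,(1-s^2)^{-\lfloor D/2\rfloor}.
\]
For trace-free conformal Killing tensors this series is multiplied by $1-s^2$.
\end{cor}

\begin{proof}
In this case $n=\lfloor D/2\rfloor$, and $\mathcal I$ is a polynomial algebra
on $\lceil D/2\rceil$ Killing vectors.
\end{proof}

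\subsection{Symmetry operators}

Let $\Box=\nabla^a\nabla_a$ and $\mathcal L=\Box-m_0^2$, where $m_0$ is a
constant, possibly zero. A linear differential operator $\cD$ is a
\emph{symmetry} of $\mathcal L$ if $\mathcal L\cD=\cD'\mathcal L$ for some
differential operator $\cD'$. The operators $\cD''\mathcal L$ are the trivial
symmetries.

On an Einstein manifold, $\nabla_aK^{ab}\nabla_b$ commutes with $\Box$ for
every Killing tensor $K$ of rank two, see \cite{car77}. The metrics
\eqref{eq:metric} are Einstein, by \cite{glpp}, \cite{hhoy} for generic rotation
parameters and by continuity in general. So the \emph{Carter operators}
$\widehat K_i=\nabla_aK_i^{ab}\nabla_b$ commute with $\Box$.

\begin{cor}
Under the assumptions of Proposition \ref{main}, every symmetry of $\mathcal L$
is the sum of a trivial one and of an element of the associative algebra
generated by the Killing vectors of\/ $\sG$ and the Carter operators. The
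differential operators commuting with $\Box$ are generated by this algebra
and $\Box$.
\end{cor}

\begin{proof}
If $\cD$ is a symmetry of order $k$, then $\cD'$ has the same principal symbol
$I$, and $[\Box,\cD]=(\cD'-\cD)\mathcal L$. The symbols of order $k+1$ show
that $I$ is a conformal Killing tensor. By Proposition \ref{main}~a), we can
subtract from $\cD$ a trivial symmetry and an element of the stated algebra so
that the order drops. Induction on $k$ gives the first claim. The second one
follows in the same way from Proposition \ref{main}~b).
\end{proof}

\section{Final remarks and comments}

The classification is local, so by Proposition \ref{prol} it carries over to
the germs of solutions on any connected analytic extension of $\cM$. In
particular, no choice of nonzero mass, rotation parameters and cosmological
constant produces an accidental integral. The hypothesis $M\ne0$ cannot be
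dropped, since for $M=0$ the metric has constant curvature and a larger
isometry algebra.

We have not treated the Kerr--NUT--(A)dS metrics with nonzero NUT parameters,
nor Killing--Yano forms, both of which are also part of the question in
\cite{kf}. With NUT parameters each separated coordinate has a curve of its own.
Lemma \ref{turn} is insensitive to this, but the degenerations in Section
\ref{sec:int} would have to be chosen differently.

\end{document}
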